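\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RB}{\mathbb{R}}
\newcommand{\QB}{\mathbb{Q}}
\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\NB}{\mathbb{N}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\wf}{\mathfrak{w}}
\newcommand{\gl}{\mathfrak{gl}}
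\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Independence of secondary characteristic classes\\ for H\"older foliated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the secondary characteristic classes of foliated bundles with fibre $\RB^{q}$ over codimension one foliations are linearly independent, and take arbitrary real values on closed manifolds, once the holonomy is allowed to be H\"older of every exponent less than one transversally to the base foliation. This holds for every $q$ and in every degree, and accounts for asymptotically half of Vey's basis in codimension $q+1$. We use no lattices or homogeneous models. Instead we integrate Gelfand-Fuks cycles in a hierarchy of groups of approximate holonomy transformations, and then lift them from the top of the hierarchy to exact holonomy. The corresponding problem for smooth holonomy remains open.
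\end{abstract}

\tableofcontents

\section{Introduction}

The secondary characteristic classes of a framed foliation of codimension $r$ are indexed by the cohomology of a truncated Weil algebra $W_{r}$ \cite{BH}, and Kamber and Tondeur extended their construction to foliated bundles \cite{KT}. Since the beginning of the theory it has been asked whether these classes are linearly independent, that is, whether Bott's vanishing theorem is the only source of relations between them. An affirmative answer was announced by Fuks \cite{fuks77}, but no complete proof is known. The classes that are known to be nonzero are detected on locally homogeneous foliations and their deformations \cite{thurston72,baker,heitsch}, or by homotopy theory starting from Thurston's theorems; see \cite{hurder,hurder2}. For large $r$ they are a small part of the whole.

The difficulty can be seen in MacDonald's hierarchy of holonomy groupoids \cite{mac}, in which the germinal holonomy of a foliated bundle lies above a tower of jet holonomies. Characteristic classes are defined low in the tower, where the objects are finite dimensional. To realise them one must solve the relations of a fundamental group exactly, in actual transformations, and this is a heavily overdetermined system of functional equations. In this paper we solve these equations in all degrees, at the cost of regularity in a single transverse direction.

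Consider a foliated bundle $B\rightarrow X$ with fibre $\RB^{q}$ over a codimension one foliation. Its holonomy transformations have the form
\[
(s,x)\mapsto\big(\theta(s),\gamma(s)(x)\big),\hspace{7mm}s\in\RB,\ x\in\RB^{q},
\]
where $\gamma$ is a path of diffeomorphisms. We call $B$ \emph{H\"older} if the maps $\theta$ are bi-Lipschitz, and the maps $\gamma$ are smooth in $x$ and H\"older in $s$ of every exponent less than one. The total space is foliated in codimension $q+1$, and Bott's vanishing theorem holds for its vertical bundle just as in the smooth case. A framing of the vertical bundle therefore gives a characteristic map
\[
\lambda_{B}:H^{*}(W_{q,q+1})\rightarrow H^{*}(B;\RB)=H^{*}(X;\RB),
\]
where $W_{q,r}$ is the Weil algebra of $\gl_{q}$ truncated above curvature degree $r$. Our main result is that this map satisfies no constraint at all.

\begin{thm}[Theorem \ref{main}]\label{thm1}
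Let $q\geq1$, and let $\phi$ be any linear functional on $H^{m+1}(W_{q,q+1})$. Then there are a closed oriented $m$-manifold $M$, a codimension one Lipschitz foliation of $M\times S^{1}$, and a framed H\"older foliated bundle $B\rightarrow M\times S^{1}$ with fibre $\RB^{q}$, such that
\[
\langle\lambda_{B}(\omega),[M\times S^{1}]\rangle=\phi(\omega)\hspace{7mm}\text{for all }\omega\in H^{m+1}(W_{q,q+1}).
\]
In particular the secondary classes of framed H\"older foliated bundles are linearly independent.
\end{thm}

The classes in question are exactly those elements $h_{I}c_{J}$ of Vey's basis for $H^{*}(W_{q+1})$ which involve neither $h_{q+1}$ nor $c_{q+1}$. There are at least $2^{q-1}(p(q+1)-1)$ of them, where $p$ is the partition function, and their proportion in the basis tends to one half. They include the classes $h_{1}h_{2}\cdots h_{q}c_{J}$ of top degree, for every partition $J$ of $q+1$ into at least two parts. The theorem also applies to the classes which are rigid under smooth deformations, and shows that these too take all real values. To our knowledge no such independence theorem has been published in any regularity class in which the classes are defined. Regularity conditions of this kind entered the theory through the extensions of the Godbillon-Vey invariant by Hurder and Katok \cite{HK} and Tsuboi \cite{tsuboi}.

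The paper is arranged as follows. Section \ref{sc2} defines the characteristic map, expresses it as a group cocycle $\Omega$, and produces Lie algebra cycles which detect all of the classes. Section \ref{sc3} collects what we need about the plus construction.

In Section \ref{sc4} we consider sequences of smooth holonomy transformations indexed by $n\in\NB$, modulo errors of size $2^{-kn}$. These form a hierarchy of groups $\QQ_{\infty}\rightarrow\cdots\rightarrow\QQ_{k+1}\rightarrow\QQ_{k}\rightarrow\cdots$. It is analogous to that of \cite{mac}, but the jets are taken in a small parameter. At each finite order, Lie algebra cycles can be integrated in a nilpotent group. We show that the results can be assembled into a single class at infinite order, which reproduces itself under the shift $S$ of sequences.

\begin{thm}[Theorem \ref{infinite}]
For every functional $\phi$ as above there is $y\in\pi_{m}(B\QQ_{\infty}^{+})$ such that $y=2^{m}Sy$ and $\Omega_{\omega}(y)=(2^{-mn}\phi(\omega))_{n}$ for all $\omega$.
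\end{thm}

In Section \ref{sc5} we remove the error. The obstruction to doing so is a shift-invariant class belonging to the group $\NN$ of errors. When this group is enlarged so as to contain non-smooth reparametrisations of the variable $s$, we can show that there are no such classes.

\begin{thm}[Theorem \ref{lifting}]
Let $\EE$ be the group of exact sequences defined in Section \ref{sc5}. For $m\geq2$, every shift-invariant element of $\pi_{m}(B(\EE/\NN)^{+})$ lifts to a shift-invariant element of $\pi_{m}(B\EE^{+})$.
\end{thm}

Several of our tools are adapted from elsewhere. Infinite repetition is due to Mather \cite{mather71}, and fragmentation and its use in bar constructions to Mather, Thurston and Segal \cite{mather73,thurston74,segal}. The strategy of treating nilpotent quotients by Lie algebra homology, and the remaining small ideal by infinite sums, is modelled on work of Corti\~nas and Thom \cite{CT} and Abadie and Corti\~nas \cite{AC} on the $K$-theory of operator ideals. Proposition \ref{products} is an analogue of Carlsson's theorem on the $K$-theory of infinite products \cite{carlsson}.

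Finally, we stress that Theorem \ref{thm1} falls short of the classical problem, which concerns smooth foliations. Our base foliations are only Lipschitz, and our bundles are only H\"older in the variable $s$. Remark \ref{loss} identifies the step responsible for this.

\section{Background on foliated bundles}\label{sc2}

\subsection{H\"older foliated bundles and their characteristic classes}

The algebra $W_{q,r}$ is quasi-isomorphic to its subalgebra
\[
\Lambda(h_{1},\dots,h_{q})\otimes\RB[c_{1},\dots,c_{q}]/(\text{weight}>r),\hspace{7mm}dh_{i}=c_{i},
\]
where $c_{i}$ has weight $i$ and degree $2i$. Everything here is defined over $\QB$, and $W_{q}=W_{q,q}$. For $r\geq q$ the reduced cohomology has \emph{Vey's basis} \cite{fuks,KT}, consisting of the monomials $h_{I}c_{J}$ with $I=(i_{1}<\cdots<i_{a})$ nonempty, $J=(j_{1}\leq\cdots\leq j_{b})$, $|J|\leq r<i_{1}+|J|$ and $i_{1}\leq j_{1}$. These conditions give $2|J|>r$, so the product of any two basis monomials is zero. Thus $W_{q,r}$ is a model of a wedge of spheres of dimension at least $2r+1$. We always represent classes by combinations of these monomials.

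Say that a function is of class $C^{1-}$ if it is locally H\"older of every exponent less than one. Z\"ust \cite{zust} has shown that the integral $\int f\,dg_{1}\cdots dg_{d}$ over a $d$-cube extends from smooth functions to $\alpha$-H\"older functions when $\alpha>d/(d+1)$, and is continuous under uniform convergence with bounded H\"older norms. Hence expressions $\sum f\,dg_{1}\cdots dg_{d}$ in $C^{1-}$ functions can be integrated over $C^{1-}$ chains. By mollification, Stokes' theorem and the chain rule remain valid, and closed expressions define real cohomology classes.

\begin{defn}
Let $X$ be a Lipschitz manifold with a codimension one Lipschitz foliation. A \textbf{H\"older foliated bundle} over $X$ is an $\RB^{q}$-bundle $B\rightarrow X$ with local trivialisations over foliated charts, such that the transverse coordinates change by maps $(s,x)\mapsto(\theta(s),\gamma(s)(x))$. Here $\theta$ is bi-Lipschitz, each $\gamma(s)$ is a smooth diffeomorphism of $\RB^{q}$, and all $x$-derivatives of $\gamma$ are of class $C^{1-}$. The bundle is \textbf{framed} if its vertical tangent bundle $VB$ has a given $C^{1-}$ trivialisation.
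\end{defn}

Let $\mathcal{I}$ be the differential ideal generated by the differentials of $C^{1-}$ functions of $(s,x)$. Forms in $\mathcal{I}^{q+2}$ integrate to zero, again by mollification. Call a connection on $VB$ \textbf{adapted} if its matrix in each frame $\partial/\partial x$ has entries in $\mathcal{I}$. Adapted connections exist by partition of unity, form a convex set, and have curvature in $\mathcal{I}$. If $\vartheta$ is the matrix of an adapted connection in the given framing, then $\omega\mapsto\omega(\vartheta)$ therefore induces a map
\[
\lambda_{B}:H^{*}(W_{q,q+1})\rightarrow H^{*}(B;\RB)=H^{*}(X;\RB),
\]
which is independent of the connection by the usual transgression formula. For smooth bundles this is the Kamber-Tondeur map of $VB$.

\subsection{The characteristic cocycle}\label{cocycle}

We write $\|\cdot\|_{r}$ for the $C^{r}$ norm over the region $|x|\leq r$. For a path $\gamma:[0,1]\rightarrow\Diff(\RB^{q})$ we write $|\gamma|_{p,r}$ for its $p$-variation with respect to $\|\cdot\|_{r}$. This is invariant under reparametrisation, and dominates $\sup_{s}\|\gamma(s)-\gamma(0)\|_{r}$.

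\begin{defn}
Let $\VV$ be the group of homeomorphisms
\[
g=(\theta,\gamma):(s,x)\mapsto(\theta(s),\gamma(s)(x))
\]
of $[0,1]\times\RB^{q}$ which are the identity near $s=0$ and $s=1$, and for which $\gamma$ is a continuous path in $\Diff(\RB^{q})$ with $|\gamma|_{p,r}<\infty$ for all $p>1$ and $r\in\NB$. Let $\LL$ be the subgroup of smooth diffeomorphisms. By the \textbf{support} of $g$ we mean its support in the variable $s$.
\end{defn}

The following uses a device of Deroin, Kleptsyn and Navas \cite{DKN}.

\begin{lemma}\label{reparam}
Every finitely generated subgroup of $\VV$ is conjugate, by a homeomorphism of $[0,1]$, to one in which every $\theta$ is bi-Lipschitz and all $x$-derivatives of every $\gamma$ are of class $C^{1-}$.
\end{lemma}

\begin{proof}
For a generator $(\theta,\gamma)$, a rational $p>1$ and $r\in\NB$, let $w(s)$ be the $p$-th power of the $p$-variation of $\gamma$ on $[0,s]$. Then $w$ is continuous and nondecreasing, and $\|\gamma(s')-\gamma(s)\|_{r}^{p}\leq w(s')-w(s)$ for $s<s'$ \cite[Ch.\ 5]{FV}. Let $\mu_{0}$ be Lebesgue measure plus a convergent positive combination of the countably many measures $dw$. Put $\mu=\sum_{\theta}\epsilon^{|\theta|}\theta_{*}\mu_{0}$, where $\theta$ runs over the group of base homeomorphisms, $|\theta|$ is word length, and $\epsilon>0$ is small enough for convergence. The measure $\mu$ has full support and no atoms, dominates a multiple of each $dw$, and is distorted by each generator by a factor of at most $\epsilon^{-1}$. So $\mu[0,s]/\mu[0,1]$ is the required coordinate.
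\end{proof}

Fix a cocycle $\omega$ of degree $m+1$ in $W_{q,q+1}$. Call $g\in\VV$ \textbf{small} if $\sup_{s}\|\gamma(s)-\id\|_{r_{0}}<\epsilon_{0}$, for a fixed large $r_{0}$ and small $\epsilon_{0}$. Given small $g_{0},\dots,g_{m}$ and $t\in\Delta^{m}$, put $\gamma_{t}=\sum t_{i}\gamma_{i}$ and $A=\partial_{x}\gamma_{t}$, and let $x(t,s)$ be the zero of $\gamma_{t}(s)$ near the origin. The connection with matrix $A^{-1}\sum t_{i}\,d(\partial_{x}\gamma_{i})$ in the frame $\partial/\partial x$ is adapted. In the frame $(\partial/\partial x)A^{-1}$ its matrix is $\vartheta=-(d_{t}A)A^{-1}$. Define
\begin{equation}\label{Omega}
\Omega_{\omega}(g_{0},\dots,g_{m}):=\int_{\Delta^{m}\times[0,1]}\omega(\vartheta)\big|_{x=x(t,s)}.
\end{equation}
Integrating over $t$ first, we see that this is the Young integral, along the path $(\gamma_{0}(s),\dots,\gamma_{m}(s))$, of a fixed 1-form which is $C^{2}$-bounded with respect to $\|\cdot\|_{r_{0}}$. It is invariant under reparametrisation of $s$. The continuity estimate for Young integrals \cite[Ch.\ 6]{FV} gives
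\begin{equation}\label{young}
|\Omega_{\omega}(g)-\Omega_{\omega}(g')|\leq C\Big(1+\sum_{i}\big(|\gamma_{i}|+|\gamma_{i}'|\big)\Big)^{2}\sum_{i}|\gamma_{i}-\gamma_{i}'|,
\end{equation}
where $|\cdot|=|\cdot|_{3/2,r_{0}}$. The form $\vartheta$ and the graph of $x(t,s)$ are unchanged by a common change of the coordinates $(s,x)$, and are compatible with faces. So on small elements $\Omega_{\omega}$ is invariant under right translation, and by Stokes' theorem it is a homogeneous cocycle. The integrand in \eqref{Omega} vanishes for those $s$ near which all the $\gamma_{i}$ are the identity.

\begin{prop}\label{suspension}
Let $M$ be a closed oriented triangulated $m$-manifold, and let $\rho:\pi_{1}M\rightarrow\VV$ be given by a cocycle with small values on the edges. Then the suspension of $\rho$ is a framed H\"older foliated bundle $B$ over a codimension one Lipschitz foliation of $M\times S^{1}$, and $\langle\lambda_{B}(\omega),[M\times S^{1}]\rangle=\Omega_{\omega}(\rho_{*}[M])$ for all $\omega$.
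\end{prop}

\begin{proof}
Apply Lemma \ref{reparam}, identify $0$ with $1$, and form the flat bundles over $M$ with fibres $S^{1}$ and $S^{1}\times\RB^{q}$. The maps $\sum t_{i}\theta_{i}$ give a bi-Lipschitz identification of the first with $M\times S^{1}$. The graphs of the functions $x(t,s)$ fit together into a section of $B$. Near it, the frames and connections above fit together into a framing and an adapted connection. Since $B$ retracts onto the section, the framing extends, and the characteristic number is the sum of the integrals \eqref{Omega}.
\end{proof}

\subsection{Infinitesimal cycles}

Consider vector fields $a(s)\partial_{s}+\sum b_{j}(s,x)\partial_{x_{j}}$. Let $\wf$ be the Lie algebra of those with rational polynomial coefficients, and $\lf$ that of the smooth ones on $[0,1]\times\RB^{q}$ which vanish near $s=0$ and $s=1$. We regard both as Lie algebras \emph{over} $\QB$, and all tensor and exterior products are over $\QB$.

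Projection onto the matrix $\partial b/\partial x$ at the origin sends $W_{q,q+1}$ into the cochains on formal fields of this type. For a cocycle $\omega$ of degree $m+1$ put
\[
\bar\omega(X_{1},\dots,X_{m}):=\pm\int_{0}^{1}\omega(\partial_{s},j_{s}X_{1},\dots,j_{s}X_{m})\,ds,
\]
where $j_{s}$ is the Taylor series at $(s,0)$. By Cartan's formula $\delta\bar\omega=\pm(j_{1}^{*}\omega-j_{0}^{*}\omega)$, so $\bar\omega$ is a cocycle on $\lf$.

Formula \eqref{Omega} makes sense for any smooth family $g_{t}$ of small elements of $\LL$, and not only for the linear interpolation of its vertices. For such a family, $\vartheta$ is the $\gl_{q}$-component of the Taylor series of the Maurer-Cartan form $\beta=-(d_{t}g)g^{-1}$ along $x=0$. We choose the sign of $\bar\omega$ so that
\begin{equation}\label{vanest}
\Omega_{\omega}(g_{t})=\int_{\Delta^{m}}\bar\omega(\beta).
\end{equation}

\begin{prop}\label{liecycles}
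The functionals $\omega\mapsto\bar\omega(\xi)$, where $\xi$ runs over the cycles in $\Lambda^{m}\lf$, span the dual of $H^{m+1}(W_{q,q+1})$.
\end{prop}

\begin{proof}
Khoroshkin \cite{khor} has shown that the Chern-Weil map identifies the cohomology of the formal completion of $\wf$, relative to $\gl_{1}\oplus\gl_{q}$, with $\QB[c,c_{1},\dots,c_{q}]/(c^{2},\ \text{weight}>q+1)$. Here $c$ is the Chern class of $\gl_{1}$. The Euler field shows that completion does not change the cohomology. So the cochain algebra of $\wf$ is quasi-isomorphic to the tensor product of this ring with $\Lambda(h,h_{1},\dots,h_{q})$, where $dh=c$. Setting $h=c=0$ retracts it onto the rational form of $W_{q,q+1}$.

Let $\pf$ be the Lie algebra of smooth fields which vanish near $s=0$ and whose germ along $s=1$ is a rational polynomial field centred at $(1,0)$. We have an extension $\lf\rightarrow\pf\rightarrow\wf$. All three algebras are perfect, because $[\partial_{s},sX]-[s\partial_{s},X]$ is $2X$ for $X=a\partial_{s}$ and is $X$ for $X=\sum b_{j}\partial_{x_{j}}$, and $\partial_{s}$ and $s\partial_{s}$ may be cut off away from the support of $X$. The algebra $\wf$ acts trivially on $H_{*}(\lf)$, since on finitely many elements of $\lf$ any element of $\pf$ acts as an inner derivation.

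A perfect Lie algebra $\mathfrak{g}$ has a functorial plus construction \cite{CRS}. This is a map of differential graded Lie algebras $\mathfrak{g}\rightarrow\mathfrak{g}^{+}$ which is an isomorphism on Chevalley-Eilenberg homology and has $H_{0}(\mathfrak{g}^{+})=0$. By \cite{quillen} and the first paragraph, $\wf^{+}$ models a simply connected rational space which has the wedge of spheres $W_{q,q+1}$ as a retract. Every rational functional on $H^{m+1}(W_{q,q+1})$ is therefore evaluation on the Hurewicz image of some cycle $u\in\wf^{+}$ of degree $m$.

Make $\pf^{+}\rightarrow\wf^{+}$ surjective, with kernel $\mathfrak{f}$. Zeeman's comparison theorem, applied to the Hochschild-Serre spectral sequences, shows that $\lf\rightarrow\mathfrak{f}$ is an isomorphism on Chevalley-Eilenberg homology. A lift of $u$ to $\pf^{+}$ is a relative cycle for $(\pf^{+},\mathfrak{f})$, and so gives a relative class for $(\pf,\lf)$. Represent it by $\zeta\in\Lambda^{m+1}\pf$ with $\xi:=\partial\zeta\in\Lambda^{m}\lf$. Then $\bar\omega(\xi)=\delta\bar\omega(\zeta)=\pm\omega(j_{1}\zeta)=\pm\omega(u)$.
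\end{proof}

\section{Background on the plus construction}\label{sc3}

\subsection{Displaceable groups}

For a discrete group $G$ we write $\Pi_{j}(G):=\pi_{j}(BG^{+})$, using a functorial plus construction with respect to the largest perfect subgroup. The functors $\Pi_{j}$ preserve finite products, so if two homomorphisms $\phi$ and $\phi'$ have commuting images then $(\phi\phi')_{*}=\phi_{*}+\phi'_{*}$. Every element of a perfect group lies in a countable perfect subgroup. Hence $\Pi_{j}(G)$ is the colimit of $\Pi_{j}(H)$ over the countable subgroups $H$ of $G$.

\begin{defn}
A group is \textbf{displaceable} if each of its countable subgroups commutes with one of its conjugates.
\end{defn}

\begin{lemma}\label{displace}
Let $G$ be displaceable. Then $[G,G]$ is perfect, and $BG^{+}$ is a simple space. Homomorphisms into $G$ which are conjugate on each countable subgroup induce the same map on $\Pi_{*}$. Quotients of $G$, and subgroups containing $[G,G]$, are displaceable.
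\end{lemma}

\begin{proof}
If $a\in H$ and $THT^{-1}$ commutes with $H$, then conjugation by $a$ agrees on $H$ with conjugation by $[a,T]$. Thus on a countable subgroup every inner automorphism can be implemented by a commutator. Applying this to each entry of $[a,b]$ in turn shows that $[G,G]$ is perfect. Commutators are then trivial in $\pi_{1}(BG^{+})$, so inner automorphisms act trivially on $\Pi_{*}(G)$. The remaining claims follow.
\end{proof}

\subsection{Sums}

We will meet three instances of the following situation. To each index set $I$ of a certain kind is attached a displaceable group $G(I)$ of families indexed by $I$, built from elements of $\VV$. Families can be pulled back, and $G(I\sqcup I')=G(I)\times G(I')$. Certain maps $f:J\rightarrow I$ with finite fibres are \textbf{admissible}, the condition being a bound on the size of the fibres which is stable under finite sums and products.

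Given such an $f$ and an ordering of its fibres, a \textbf{juxtaposition} is a homomorphism $G(J)\rightarrow G(I)$ obtained by rescaling the members of the family indexed by $f^{-1}(i)$ affinely onto disjoint subintervals of $(0,1)$, in the given order. We say that $G$ \textbf{has sums} if juxtapositions exist, any two with the same ordering are conjugate on each countable subgroup, and those for $f=\id$ are inner on each countable subgroup. In that case we obtain $f_{*}:\Pi_{j}(G(J))\rightarrow\Pi_{j}(G(I))$.

\begin{lemma}\label{matrices}
If $G$ has sums, then $f_{*}$ is independent of the ordering. Consequently integer matrices whose rows have admissible $\ell^{1}$-norm act on the groups $\Pi_{j}(G(I))$, compatibly with addition and multiplication of matrices.
\end{lemma}

\begin{proof}
For ordered maps, $f_{*}$ is compatible with pullback and with composition, is inverse to $f^{*}$ when $f$ is bijective, and is additive under decompositions $J=J'\sqcup J''$. Let $f_{*}$ and $f'_{*}$ correspond to orderings $<$ and $<'$, and let $y\in\Pi_{j}(G(J))$. Using $<'$ to perform the sums, form the classes
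\[
t_{a}=\sum_{b\leq a}y_{b},\hspace{7mm}t^{-}_{a}=\sum_{b<a}y_{b}
\]
over $J$, where $b$ ranges over the fibre containing $a$. Then $t-t^{-}=y$. The successor map of $<$ is an order-preserving bijection from the non-maximal to the non-minimal elements of $J$, and it pulls $t^{-}$ back to $t$. Hence $f_{*}y=t_{\max}-t^{-}_{\min}=f'_{*}y$. A nonnegative matrix now acts by a pullback followed by a sum, and a general one as a difference of two such.
\end{proof}

For an admissible function $N\geq1$ on $I$, let $I_{N}=\{(i,l):0\leq l\leq N_{i}\}$. The augmented chain and cochain complexes of a path are contracted by partial sums. Writing $P=\Pi_{j}(G(\cdot))$, we therefore have exact sequences
\begin{equation}\label{path}
0\rightarrow P(I)\rightarrow P(I_{N})\xrightarrow{\delta}P(I_{N-1})\rightarrow0,\hspace{7mm}0\rightarrow P(I_{N-1})\xrightarrow{\partial}P(I_{N})\rightarrow P(I)\rightarrow0.
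\end{equation}

\section{The hierarchy of approximate holonomy groups}\label{sc4}

\subsection{Basic definitions}

A \textbf{levelled set} is a set $I$, of cardinality at most that of the continuum, with an unbounded function $n:I\rightarrow\NB$. Families indexed by $I$ are identified when they agree at all sufficiently high levels, so subsets of bounded level are regarded as empty. A morphism of levelled sets is such a germ of a map, which changes levels by a bounded amount. We write $a\preceq b$ if $|a_{i}|\leq2^{o(n(i))}b_{i}$, and call $a$ \textbf{slow} if $a\preceq1$. By a diagonal argument, countably many slow families are eventually dominated by a single one. A family in $\VV$ has \textbf{slow margins} if it is supported in $[\delta_{i},1-\delta_{i}]$ with $1/\delta$ slow.

\begin{defn}
Let $\GG(I)$ be the group of families $g_{i}=(\theta_{i},\gamma_{i})$ in $\LL$ with slow margins, such that for every $r$
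\[
\|\theta^{\pm1}\|_{r}\preceq1,\hspace{7mm}\|\gamma-\id\|_{r}\preceq2^{-n},
\]
the norms now including derivatives in $s$. Let $\GG_{k}(I)$ be the normal subgroup on which $\|g-\id\|_{r}\preceq2^{-kn}$ for all $r$, and let $\GG_{\infty}=\bigcap_{k}\GG_{k}$. For $2\leq k\leq\infty$ we call $\QQ_{k}:=\GG/\GG_{k}$ the \textbf{approximate holonomy group of order $k$}.
\end{defn}

A countable subgroup has common slow margins, and can be moved into them by a diffeomorphism of $[0,1]$ with slow derivatives. So $\QQ_{k}(I)$ is displaceable. Declare level-preserving maps with fibres of slow size to be admissible, and use intervals and gaps whose lengths have slow reciprocals. Two juxtapositions in the same order then differ, on a countable subgroup, by another such diffeomorphism. Thus $\QQ_{k}$ has sums.

Let $\RR_{k}(I)$ be the space of slow real families modulo those which are $\preceq2^{-kn}$ (for every finite exponent, if $k=\infty$). By \eqref{young}, $\Omega_{\omega}$ is a natural cocycle on $\QQ_{k}$ with values in $\RR_{k}$. It is additive under juxtaposition, so $\Omega_{\omega}:\Pi_{m}(\QQ_{k})\rightarrow\RR_{k}$ commutes with matrices. Let $\psi$ be the endomorphism of $\VV$ which juxtaposes two copies of an element on $[\frac15,\frac25]$ and $[\frac35,\frac45]$. Then $\psi_{*}=2$ on $\Pi_{*}(\QQ_{k})$, and $\Omega_{\omega}\circ\psi=2\Omega_{\omega}$.

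\subsection{Cycles of finite order}

Fix $m\geq2$, and let $\AS(I)$ be the space of real families which are $O(2^{-mn})$. The aim of this subsection is the following result.

\begin{thm}\label{finite}
Let $\xi\in\Lambda^{m}\lf$ be a cycle. For $2\leq k<\infty$ there are natural additive maps $y_{k}:\AS\rightarrow\Pi_{m}(\QQ_{k})$, compatible with the projections $\QQ_{k+1}\rightarrow\QQ_{k}$, such that $\Omega_{\omega}(y_{k}(a))=\bar\omega(\xi)a$ for all $\omega$.
\end{thm}

One would like to multiply each vector field in $\xi$ by $2^{-n}$ and exponentiate. The result is not a cycle in a nilpotent Lie algebra, because $\partial\xi=0$ requires scalars to be moved between tensor factors. This can be done one factor of $2$ at a time, in a slow number of steps, and sums allow us to perform all of the steps at once.

To make this precise we work in the derived category $\mathbf{D}$ of presheaves of rational vector spaces on levelled sets. Call a complex $C$ \textbf{local} if the total complex of
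\[
C(I)\rightarrow C(I_{N})\xrightarrow{\delta}C(I_{N-1})
\]
is acyclic for all $I$ and all slow $N\geq1$. Call a morphism a \textbf{local equivalence} if it induces a bijection on morphisms into every local complex. Local equivalences are closed under homotopy colimits, extensions and retracts. By Yoneda's lemma they include the augmentations
\begin{equation}\label{basic}
\big[\QB[I_{N-1}]\xrightarrow{\partial}\QB[I_{N}]\big]\rightarrow\QB[I],
\end{equation}
where a levelled set stands for the presheaf it represents. The presheaf $\RR_{k}$ is local.

\begin{lemma}\label{weight}
Let $C_{k}$ be the localisation of the reduced rational chain complex of $B\QQ_{k}$, as a $\QB[\psi]$-module, at the ideal $(\psi-2)$. Then $H_{*}(C_{k})=\Pi_{*}(\QQ_{k})\otimes\QB$, the complex $C_{k}$ is local, and $\Omega_{\omega}$ extends to it.
\end{lemma}

\begin{proof}
Juxtaposition gives a product on $B\QQ_{k}(I)^{+}$ which restricts to an equivalence on each factor, so this is a connected $H$-space. By the Cartan-Serre theorem, the primitives in its rational homology are $\Pi_{*}\otimes\QB$. The $j$-th quotient of the coradical filtration embeds in the $j$-th tensor power of the primitives, where $\psi$ acts as $2^{j}$. Localisation therefore retains exactly the primitives. The complex is local by \eqref{path}, and $\Omega_{\omega}$ extends because $\Omega_{\omega}\circ\psi=2\Omega_{\omega}$.
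\end{proof}

For $a\geq1$ let $E^{a}(I)$ be the set of slow integer families $e$ for which $e-an$ is bounded below. The map $\sigma:e\mapsto e+1$ generates a free action of $\ZB$. Let $\ef^{a}$ be the cokernel of the injection $1-2\sigma$ on $\QB[E^{a}]$. It is spanned by symbols $[e]$ with $[e]=2[e+1]$, which we think of as $2^{-e}$. We have inclusions $\ef^{a+1}\subset\ef^{a}$ and products $\ef^{a}\otimes\ef^{b}\rightarrow\ef^{a+b}$ given by $[e][e']=[e+e']$.

\begin{lemma}\label{scalars}
For every $a\geq1$, multiplication defines a local equivalence of Chevalley-Eilenberg complexes
\[
\bigoplus_{j\geq1}\Lambda^{j}(\lf\otimes\ef^{a})\rightarrow\bigoplus_{j\geq1}\Lambda^{j}\lf\otimes\ef^{aj}.
\]
\end{lemma}

\begin{proof}
In each degree the map is a retract of a sum of copies of $(\ef^{a})^{\otimes j}\rightarrow\ef^{aj}$. Since each $\ef^{c}$ is resolved by two copies of $\QB[E^{c}]$, it is enough to show that $\ef^{a}\otimes\ef^{b}\rightarrow\ef^{a+b}$ is a local equivalence after tensoring with $\QB[Z]$, for any presheaf of sets $Z$.

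Now $\ef^{a}\otimes\ef^{b}$ is resolved by the Koszul complex of $(1-2\sigma_{1},1-2\sigma_{2})$ on $\QB[E^{a}\times E^{b}]$, which is isomorphic to that of $(1-2\sigma_{1},\sigma_{1}\sigma_{2}^{-1}-1)$. So it suffices to treat
\[
\Big[\QB[E^{a}\times E^{b}\times Z]\xrightarrow{\sigma_{1}\sigma_{2}^{-1}-1}\QB[E^{a}\times E^{b}\times Z]\Big]\rightarrow\QB[E^{a+b}\times Z].
\]
This map is the homotopy colimit of its pullbacks along the sections $(e,z):I\rightarrow E^{a+b}\times Z$. The pullback of $E^{a}\times E^{b}\times Z$ is the increasing union, over large integers $c$, of the presheaves represented by
\[
\{(i,l):an(i)-c\leq l\leq e_{i}-bn(i)+c\},
\]
and $\sigma_{1}\sigma_{2}^{-1}$ acts by $l\mapsto l+1$. The pulled back map is thus an increasing union of maps \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
\emph{Step 1: exponentiation.} The rational Lie algebra $\nf_{k}=\lf\otimes\ef^{1}/\ef^{k}$ is nilpotent. Send $\sum X_{j}\otimes[e_{j}]$ to the family of time one maps of $\sum2^{-e_{j}}X_{j}$, with the $x$-components cut off outside balls whose radii tend to infinity with the level. By the Baker-Campbell-Hausdorff formula, with Taylor remainder in the finitely many parameters $2^{-e_{j}}$, this defines a natural homomorphism $\exp\nf_{k}\rightarrow\QQ_{k}$ which is independent of the cut-offs. (We use the sign of the bracket appropriate to diffeomorphism groups.)

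For a nilpotent rational Lie algebra $\nf$, consider the simplicial set of polynomial maps $\Delta^{j}\rightarrow\exp\nf$ modulo right translation. Taking vertices is an equivalence from it to $B\exp\nf$, and integration of the Maurer-Cartan form is a quasi-isomorphism from its rational chains to $\Lambda^{*}\nf$ \cite{sullivan,BG}. (The infinite dimensional case follows by taking unions.) We obtain morphisms in $\mathbf{D}$
\[
\Phi_{k}:\Lambda^{\geq1}(\lf\otimes\ef^{1})\rightarrow\Lambda^{\geq1}\nf_{k}\rightarrow C_{k},
\]
compatible as $k$ varies. A polynomial simplex gives a smooth simplex in $\GG$, well defined modulo $\GG_{k}$. Applying Stokes' theorem to the linear homotopy from it to the linear interpolation of its vertices gives a natural chain homotopy between the two values of $\Omega_{\omega}$. Hence by \eqref{vanest}, $\Omega_{\omega}\circ\Phi_{k}$ is the cocycle
\[
X_{1}[e_{1}]\wedge\cdots\wedge X_{m}[e_{m}]\mapsto\bar\omega(X_{1},\dots,X_{m})\,2^{-e_{1}-\cdots-e_{m}}.
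\]

By Lemmas \ref{weight} and \ref{scalars}, $\Phi_{k}$ factors uniquely through $\bigoplus\Lambda^{j}\lf\otimes\ef^{j}$, where $\xi\otimes\ef^{m}$ consists of cycles. Passing to homology gives compatible natural maps
\[
\eta_{k}:\ef^{m}\rightarrow\Pi_{m}(\QQ_{k})\otimes\QB,\hspace{7mm}\Omega_{\omega}(\eta_{k}[e])=\bar\omega(\xi)2^{-e}.
\]
Moreover $\eta_{k}$ vanishes on $\ef^{km}$, by Lemma \ref{scalars} with $a=k$, because $\Phi_{k}$ vanishes on $\Lambda^{\geq1}(\lf\otimes\ef^{k})$.

\emph{Step 2: real coefficients.} For $a\in\AS(I)$ put $e_{0}=mn$ and $e_{1}=kmn$. Using Lemma \ref{matrices}, define
\[
Y_{k}(a):=\lfloor2^{e_{0}}a\rfloor\,\eta_{k}[e_{0}]+\sum_{e_{0}<e\leq e_{1}}\big(\lfloor2^{e}a\rfloor-2\lfloor2^{e-1}a\rfloor\big)\,\eta_{k}[e].
\]
Since $\eta_{k}[e]=2\eta_{k}[e+1]$ and $\eta_{k}$ vanishes on $\ef^{km}$, this is unaffected by bounded changes of $e_{0}$ and $e_{1}$. So it is natural, and for the same reason it is compatible in $k$. With $c_{e}=\lfloor2^{e}(a+a')\rfloor-\lfloor2^{e}a\rfloor-\lfloor2^{e}a'\rfloor\in\{0,1\}$ we have
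\[
Y_{k}(a+a')-Y_{k}(a)-Y_{k}(a')=\sum_{e_{0}\leq e<e_{1}}c_{e}\big(\eta_{k}[e]-2\eta_{k}[e+1]\big)+c_{e_{1}}\eta_{k}[e_{1}]=0.
\]
Finally $\Omega_{\omega}(Y_{k}(a))=\bar\omega(\xi)2^{-e_{1}}\lfloor2^{e_{1}}a\rfloor$, which equals $\bar\omega(\xi)a$ in $\RR_{k}$.

\emph{Step 3: clearing denominators.} In this step, naturality at first refers only to level-preserving maps. Let $u$ be the tautological element of $\AS$ over $U=\{(n,a):|a|\leq2^{-mn}\}$. For $a\in\AS(I)$ and large $l$, the family $a/l$ is the pullback of $u$ along a map $I\rightarrow U$, which we also denote by $a/l$. If a natural additive map $\chi:\AS\rightarrow\Pi_{m}(\QQ_{k})$ is rationally zero, then $D\chi(u)=0$ for some integer $D\geq1$, and so $\chi(a)=Dl\,\chi(a/Dl)=0$. Thus $Y_{k}$ has at most one natural additive lift.

To construct one, choose $v\in\Pi_{m}(\QQ_{k}(U))$ lifting $DY_{k}(u)$ for some $D$. The class $(a+a')^{*}v-a^{*}v-a'^{*}v$ over the levelled set $\{(n,a,a'):|a|,|a'|,|a+a'|\leq2^{-mn}\}$ is torsion, so after multiplying $v$ and $D$ by an integer we may assume that it is zero. Then $y_{k}(a):=l\cdot(a/Dl)^{*}v$ is independent of large $l$, and is a natural additive lift. By uniqueness these lifts are compatible in $k$, and are unchanged when a constant is added to the level function. The latter gives naturality for the shift $n\mapsto n+1$ of $\NB$. For a general morphism, split its domain into the finitely many parts on which the change of level is constant.
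\end{proof}

\subsection{Cycles of infinite order}

From now on the levelled set is $\NB$, and we omit it from the notation. The \textbf{shift} $S$ is given by $(Sg)_{n}=g_{n+1}$. The complexity of a cycle representing $y_{k}(a)$ might be expected to grow with $k$. The next result shows that it need not.

\begin{prop}\label{products}
The natural map $\Pi_{*}(\prod_{k}\QQ_{k})\rightarrow\prod_{k}\Pi_{*}(\QQ_{k})$ is an isomorphism.
\end{prop}

\begin{proof}
Let $T=\{2,3,\dots\}$. For a set $J$ with a function $k:J\rightarrow T$, put $G(J)=\prod_{j\in J}\QQ_{k(j)}$ and $Y(J)=BG(J)^{+}$. Then $G$ has sums, all maps over $T$ with finite fibres being admissible. For a semi-simplicial set $K$ over $T$, put $Y(K)=\holim_{b}Y(K_{b})$.

We claim that a homology isomorphism $K\rightarrow K'$ over $T$ induces a weak equivalence $Y(K')\rightarrow Y(K)$. The spaces $Y(J)$ are simple, so they have natural Postnikov towers of principal fibrations. By induction up these towers it is enough to show that the map of cochain complexes $\Pi_{j}(G(K'_{\bullet}))\rightarrow\Pi_{j}(G(K_{\bullet}))$ is a quasi-isomorphism for each $j$. But $\ZB[K]\rightarrow\ZB[K']$ is a chain homotopy equivalence. Its homotopy inverse and the homotopies send each simplex to a finite combination of simplices, and so they act on these cochains by Lemma \ref{matrices}. This proves the claim.

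Take $K=\bigsqcup_{k}B\QQ_{k}$ and $K'=\bigsqcup_{k}B\QQ_{k}^{+}$, using Kan complexes. The identity maps of the $B\QQ_{k}$ define a point of $\holim_{b}BG(K_{b})$, hence of $Y(K)$, and hence by the claim of $Y(K')$. Let $L=\prod_{k}B\QQ_{k}^{+}$. The projections give $T\times L\rightarrow K'$, so we obtain a point of $Y(T\times L)$. Its image in $\Map(L,Y(T))$ is a map $\rho:L\rightarrow Y(T)$.

By construction $\rho$ restricts on $\prod_{k}B\QQ_{k}=BG(T)$ to the canonical map. The universal property of the plus construction then shows that $\rho$ is left homotopy inverse to $Y(T)\rightarrow L$. By naturality, the composite of $\rho$ with $Y(T)\rightarrow B\QQ_{k}^{+}$ is the $k$-th projection followed by a self-map of $B\QQ_{k}^{+}$ which extends the identity of $B\QQ_{k}$. Such a self-map is homotopic to the identity, so $\rho$ is also a right homotopy inverse.
\end{proof}

\begin{thm}\label{infinite}
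Let $m\geq2$ and let $\phi$ be a linear functional on $H^{m+1}(W_{q,q+1})$. There is $y\in\Pi_{m}(\QQ_{\infty})$ such that $y=2^{m}Sy$ and $\Omega_{\omega}(y)=(2^{-mn}\phi(\omega))_{n}$ for all $\omega$.
\end{thm}

\begin{proof}
By Proposition \ref{liecycles} and additivity, we may assume that $\phi(\omega)=a\,\bar\omega(\xi)$ for a cycle $\xi$ and a real number $a$. Apply Theorem \ref{finite} to the sequence $(2^{-mn}a)_{n}$. By Proposition \ref{products} the resulting classes define $\mathbf{y}\in\Pi_{m}(\prod_{k}\QQ_{k})$ with
\[
\mathbf{y}=2^{m}S\mathbf{y},\hspace{7mm}\mathbf{y}=R\mathbf{y},
\]
where $(Rh)_{k}$ is the image of $h_{k+1}$ in $\QQ_{k}$. The class and these relations already occur in a countable subgroup $H$ which is stable under $S$ and $R$. Choose a representative $(h_{k,n})_{n}\in\GG$ of each component of each $h\in H$.

Let $\kappa:\NB\rightarrow\NB$ tend to infinity with increments $0$ or $1$, and put $\Delta_{\kappa}(h)=(h_{\kappa(n),n})_{n}$. For each $k$, each of the countably many estimates involved holds from some $n$ onwards. Therefore, if $\kappa$ grows slowly enough, then $\Delta_{\kappa}$ is a homomorphism $H\rightarrow\QQ_{\infty}$, and so is $\Delta_{\kappa'}$ for $\kappa'(n)=\kappa(n+1)$. For the same reason we may assume that $S\Delta_{\kappa}=\Delta_{\kappa'}S$, that $\Delta_{\kappa}R=\Delta_{\kappa+1}$, and that $y:=\Delta_{\kappa*}\mathbf{y}$ has the stated value on each element of a basis of $H^{m+1}(W_{q,q+1})$.

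Split $\NB$ into the set where $\kappa'=\kappa$ and the set where $\kappa'=\kappa+1$. Then $\QQ_{\infty}$ splits as a product, and $\Delta_{\kappa'}$ is $\Delta_{\kappa}$ on the first factor and $\Delta_{\kappa}R$ on the second. Hence $\Delta_{\kappa'*}\mathbf{y}=y$, and $2^{m}Sy=\Delta_{\kappa'*}(2^{m}S\mathbf{y})=y$.
\end{proof}

\section{From approximate to exact holonomy}\label{sc5}

\subsection{The group of errors}

A real sequence is \textbf{negligible} if it is $O(2^{-kn})$ for every $k$, and \textbf{moderate} if it is $O(2^{kn})$ for some $k$. Countably many negligible sequences are eventually dominated by a single one. We consider the following groups of germs of sequences $(\theta_{n},\gamma_{n})$ in $\VV$.
\begin{enumerate}
\item $\UU$ consists of those for which $|\gamma_{n}|_{p,r}$ is negligible for all $p>1$ and all $r$. There is no condition on $\theta_{n}$.
\item $\NN\subset\UU$ consists of those which also have slow margins and negligible $\sup|\theta_{n}-\id|$.
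\item $\MM$ consists of the sequences in $\LL$ with slow margins for which, for every $r$, the norms $\|\theta_{n}^{\pm1}\|_{r}$ and $\|\gamma_{n}\|_{r}$ are moderate and $\sup_{s}\|\gamma_{n}(s)-\id\|_{r}\rightarrow0$.
\end{enumerate}

\begin{lemma}\label{normal}
The group $\MM$ normalises $\NN$. The group $\EE:=\NN\MM$ is displaceable. The cocycle $\Omega_{\omega}$ is defined on $\EE$ with values in germs of real sequences, and modulo negligible sequences it descends to $\QQ:=\EE/\NN$.
\end{lemma}

\begin{proof}
Conjugating $(\theta',\gamma')\in\NN$ by $(\theta,\gamma)\in\MM$ gives the base map $\theta\theta'\theta^{-1}$, which has negligible displacement. Up to reparametrisation it gives the path
\[
\big(\gamma(\theta's)\gamma(s)^{-1}\big)\cdot\big(\gamma(s)\gamma'(s)\gamma(s)^{-1}\big).
\]
The second factor has $p$-variation at most a moderate multiple of $|\gamma'|_{p,r'}$, for some $r'$ depending on $r$. The first factor stays within a negligible distance of the identity and has moderate $1$-variation. Its $p$-variation is therefore negligible, by the inequality
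\begin{equation}\label{interp}
|f|_{p}^{p}\leq(2\sup\|f\|)^{p-1}|f|_{1}.
\end{equation}
Displaceability follows from the slow margins as before. Elements of $\EE$ are eventually small and have moderate $p$-variation. Left multiplication by $\NN$ changes their paths by negligible $p$-variation, so the last claim follows from \eqref{young}.
\end{proof}

\begin{lemma}\label{swindle}
The group $\UU$ is displaceable, and $1-S$ is bijective on $\Pi_{*}(\UU)$.
\end{lemma}

\begin{proof}
The supports of the $n$-th terms of a countable subgroup eventually lie in a common compact subinterval of $(0,1)$, which a homeomorphism can displace. For $h\in\UU$ and $n\geq1$, let $\Sigma(h)_{n}$ be obtained by rescaling $h_{j}$ onto $[\frac14+2^{-j-1},\frac14+2^{-j}]$ for every $j\geq n$. Its $p$-variations are bounded by the sums of those of the $h_{j}$ with $j\geq n$, so $\Sigma$ is an endomorphism of $\UU$. It is the product of $S\Sigma$ with a commuting endomorphism which is inner on countable subgroups. Hence $\Sigma_{*}=1+S_{*}\Sigma_{*}$. Moreover $S\Sigma$ and $\Sigma S$ are conjugate by a homeomorphism which is a dilation about $\frac14$ on the supports. So $\Sigma_{*}$ is a two-sided inverse of $1-S_{*}$.
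\end{proof}

\subsection{Fragmentation}

The group $\UU$ is not normalised by $\MM$, while elements of $\NN$ move points too little for the preceding argument to apply. The two groups nevertheless have the same homology.

\begin{prop}\label{frag}
Let $J_{n}\subset(0,1)$ be intervals of negligible length whose distances from $0$ and $1$ have slow reciprocals. Then rescaling onto $J_{n}$ defines a homology isomorphism $\iota_{J}:\UU\rightarrow\NN$. Consequently $\NN\subset\UU$ is a homology isomorphism, and $\EE$ acts trivially on $H_{*}(\NN)$.
\end{prop}

\begin{proof}
The composite $\UU\rightarrow\NN\subset\UU$ is inner on countable subgroups, so it induces the identity on homology. It therefore suffices to prove that $\iota_{J}$ is surjective on homology. The last claim then follows by choosing $J$ disjoint from the support of a given element of $\EE$. We suppress the index $n$.

\emph{Step 1: cutting.} Let $H\subset\NN$ be finitely generated. Choose a negligible $\ell>0$ such that the length of $J$, and the displacements and $p$-variations of all elements of $H$, are $O(\ell^{k})$ for every $k$. Choose points $z_{j}=z_{0}+j\ell$, $0\leq j\leq N+2$, such that $(z_{0},z_{N+2})$ has slow margins and contains the supports of $H$, and such that the midpoint of $J$ is one of $z_{1},\dots,z_{N+1}$.

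For an open set $V$, let $G(V)\subset\UU$ consist of the elements supported in $V$ with $|\gamma|_{p,r}=O(\ell^{k})$ for all $p$, $r$ and $k$. Let $G^{0}\subset G((z_{0},z_{N+2}))$ consist of the elements with displacement $o(\ell)$. Thus $H\subset G^{0}\subset\NN$. For $a\in(0,1)$ let $C_{a}=\{z_{j}+a\ell:1\leq j\leq N\}$. For a finite nonempty $A\subset(0,1)$ put
\[
V_{A}=(z_{0},z_{N+2})\setminus\bigcup_{a\in A}C_{a},\hspace{7mm}G^{0}_{A}=G^{0}\cap G(V_{A}).
\]
The components of $V_{A}$ have length at most $2\ell$, so $G(V_{A})\subset\NN$.

Given $g_{a}\in G^{0}$ for $a\in A$, we claim that there is $g\in G^{0}$ which agrees with each $g_{a}$ near $C_{a}$. Keep $g_{a}$ on intervals of radius $c\ell$ about the points of $C_{a}$, with $c$ a small constant. The base maps can be interpolated linearly in between, because their displacements are $o(\ell)$. It remains to join each value $\gamma$ at an endpoint of these intervals to the identity. Choose radii $R\rightarrow\infty$ such that these values are $C^{1}$-close to the identity on the ball of radius $R$. Cutting off $\gamma-\id$, write $\gamma=\gamma'\gamma''$, where $\gamma'$ is $C^{1}$-close to the identity everywhere and $\gamma''$ is the identity on the ball of radius $R-1$. Contract $\gamma''$ through the maps $x\mapsto t^{-1}\gamma''(tx)$, and then contract $\gamma'$ linearly. On any fixed ball the resulting path is eventually just the segment from $\gamma$ to the identity. There are $O(1/\ell)$ such paths, so the claim follows.

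The claim says that $G^{0}$ acts transitively on $\prod_{a\in A}G^{0}/G^{0}_{\{a\}}$, with stabiliser $G^{0}_{A}$. The join of the infinitely many sets $G^{0}/G^{0}_{\{a\}}$ is contractible. Its Borel construction therefore gives an equivalence $\hocolim_{A}BG^{0}_{A}\simeq BG^{0}$. It follows that the image of $H_{*}(H)$ in $H_{*}(\NN)$ lies in the image of the homology of $\hocolim_{A}BG(V_{A})$, which is the homology of
\[
X:=\hocolim_{A}BG(V_{A})^{+}.
\]
To finish we show that the inclusion $BG(J)^{+}\rightarrow X$ is a weak equivalence.

\emph{Step 2: reassembling.} For a finite union $V$ of $O(1/\ell)$ disjoint intervals, $G(V)$ is a group of families indexed by the components of $V$. These groups have sums, with fibres of size polynomial in $1/\ell$ being admissible, because arbitrary homeomorphisms are allowed within each component. Write $P_{i}(N)$ for $\Pi_{i}(G(V))$ when $V$ has $N$ components. An inclusion of open sets induces the sum along the induced map of components. In particular it induces an equivalence of plus constructions when it is bijective on components.

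Write $V_{A}=O_{A}\sqcup I_{A}$, where $O_{A}$ is the union of the $N+1$ components containing $z_{1},\dots,z_{N+1}$. Inside $O_{A}$ are the disjoint sets
\[
L_{A}=\bigcup_{j=1}^{N}(z_{j},z_{j}+\ell\min A),\hspace{7mm}R_{A}=\bigcup_{j=1}^{N}(z_{j}+\ell\max A,z_{j+1}).
\]
Let $Z$, $X_{L}$, $X_{R}$ and $X_{LR}$ be defined like $X$, using $I_{A}$, $L_{A}\cup I_{A}$, $I_{A}\cup R_{A}$ and $L_{A}\cup I_{A}\cup R_{A}$ respectively. The structure map for $A\subset A'$ discards those components of the set for $A'$ which lie outside the set for $A$. Each of the four spaces $X$, $X_{L}$, $X_{R}$, $X_{LR}$ maps to $Z$. Before taking homotopy colimits these maps are projections of products, and the structure maps are equivalences on their fibres. By Puppe's theorem \cite{puppe}, the homotopy fibres over $Z$ are therefore the plus constructions of $G(O_{A})$, $G(L_{A})$, $G(R_{A})$ and $G(L_{A})\times G(R_{A})$.

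The space $X_{L}$ is weakly contractible. Indeed, a compact subset lies over the sets $A\subset(\epsilon,1)$ for some $\epsilon>0$. Over these we may replace $L_{A}\cup I_{A}$ by the smaller set $I_{A\cup\{\epsilon\}}$ without changing the homotopy type. The inclusion of $G(I_{A\cup\{\epsilon\}})$ in the group at $A$ factors naturally through the group at $A\cup\{\epsilon\}$, and from there it maps trivially to the group at $\{\epsilon\}$. The two natural transformations give a null-homotopy. By symmetry $X_{R}$ is also weakly contractible. In particular $Z$ is simply connected.

Let $(u,v):\pi_{i+1}Z\rightarrow P_{i}(N)\oplus P_{i}(N)$ be the connecting map of $X_{LR}$. Its components are the connecting maps of $X_{L}$ and $X_{R}$, so both are isomorphisms. The space $X_{LR}$ maps to the plus construction of $G(\bigcup_{j=1}^{N}(z_{j},z_{j+1}))$, and on the fibre this map induces addition. Hence $u+v=0$.

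Under $X_{LR}\rightarrow X$, the $j$-th components of $L_{A}$ and $R_{A}$ go to the $j$-th and $(j+1)$-st components of $O_{A}$. The connecting map of $X$ is therefore
\[
\pi_{i+1}Z\xrightarrow{\ v\ }P_{i}(N)\xrightarrow{\ \partial\ }P_{i}(N+1).
\]
By \eqref{path} it is injective, and its cokernel is identified with $P_{i}(1)$ by summation. Thus $\pi_{i}X\cong P_{i}(1)$, and the inclusion of $J$ into a component of $O_{A}$ induces an isomorphism.
\end{proof}

\subsection{Realisation of the characteristic classes}

\begin{thm}\label{lifting}
For $m\geq2$, every $S$-invariant element of $\Pi_{m}(\QQ)$ lifts to an $S$-invariant element of $\Pi_{m}(\EE)$.
\end{thm}

\begin{proof}
Let $\QQ_{0}=[\QQ,\QQ]$ and let $\EE_{0}$ be its preimage in $\EE$. By Lemma \ref{displace}, $B\QQ_{0}^{+}$ is the universal cover of $B\QQ^{+}$, and $B\EE_{0}^{+}$ is simple. The homotopy fibre $F$ of $B\EE_{0}^{+}\rightarrow B\QQ_{0}^{+}$ is thus connected and nilpotent \cite[Ch.\ II]{HMR}. By Proposition \ref{frag}, $\QQ_{0}$ acts trivially on $H_{*}(\NN)$. Zeeman's comparison theorem then shows that $B\NN\rightarrow F$ is a homology isomorphism.

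By Proposition \ref{frag} again, $B\NN\rightarrow B\UU^{+}$ is also a homology isomorphism onto a nilpotent space. Nilpotent spaces are local for integral homology, so there is a unique homotopy equivalence $F\simeq B\UU^{+}$ under $B\NN$, and it commutes with $S$ up to homotopy. By Lemma \ref{swindle}, $1-S$ is bijective on $\pi_{*}F$.

Now consider the exact sequence
\[
\pi_{m}F\xrightarrow{\ i\ }\Pi_{m}(\EE_{0})\rightarrow\Pi_{m}(\QQ)\rightarrow\pi_{m-1}F.
\]
The image of an invariant class $z$ in $\pi_{m-1}F$ is invariant, hence zero. So $z$ has a lift $\tilde z$. We have $(1-S)\tilde z=i((1-S)f)$ for some $f\in\pi_{m}F$, and $\tilde z-i(f)$ is an invariant lift.
\end{proof}

\begin{thm}\label{main}
Let $q\geq1$, and let $\phi$ be a linear functional on $H^{m+1}(W_{q,q+1})$. There are a closed oriented $m$-manifold $M$, a codimension one Lipschitz foliation of $M\times S^{1}$, and a framed H\"older foliated bundle $B\rightarrow M\times S^{1}$ with fibre $\RB^{q}$, such that $\langle\lambda_{B}(\omega),[M\times S^{1}]\rangle=\phi(\omega)$ for all $\omega$.
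\end{thm}

\begin{proof}
The group $H^{m+1}(W_{q,q+1})$ is zero for $0\leq m<2q+2$, so we may assume that $m\geq2$. Define $\Psi(g)_{n}=\psi^{mn}(g_{n})$. This multiplies $r$-th derivatives by at most $5^{rmn}$ and produces $2^{mn}$ copies. Hence $\Psi$ sends $\GG$ into $\MM$ and $\GG_{\infty}$ into $\NN$, and induces $\Psi:\QQ_{\infty}\rightarrow\QQ$. We have
\[
S\Psi=\Psi\psi^{m}S,\hspace{7mm}\Omega_{\omega}(\Psi g)_{n}=2^{mn}\Omega_{\omega}(g)_{n}.
\]
Let $y$ be given by Theorem \ref{infinite}. Since $\psi_{*}=2$, the class $z=\Psi_{*}y$ is $S$-invariant, and $\Omega_{\omega}(z)$ is the constant sequence $\phi(\omega)$ modulo negligible sequences. By Theorem \ref{lifting}, $z$ has an invariant lift $\tilde z\in\Pi_{m}(\EE)$. The sequence $\Omega_{\omega}(\tilde z)$ is shift-invariant as a germ, so it is eventually constant. It differs negligibly from $\phi(\omega)$, so it is eventually equal to $\phi(\omega)$.

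The map $B\EE\rightarrow B\EE^{+}$ is a homology isomorphism, and therefore an isomorphism on oriented bordism. So the Hurewicz image of $\tilde z$ is represented by a map to $B\EE$ from a closed oriented $m$-manifold $M$. Triangulate $M$, and represent this map by an $\EE$-valued cocycle on the edges. For large $n$, the $n$-th terms of its finitely many values are small, satisfy the cocycle relations exactly, and define $\rho:\pi_{1}M\rightarrow\VV$ with $\Omega_{\omega}(\rho_{*}[M])=\phi(\omega)$ for every $\omega$. Proposition \ref{suspension} completes the proof.
\end{proof}

\begin{rmk}\label{loss}
The classes of Section \ref{sc4} are built entirely from smooth diffeomorphisms, so regularity is lost only in the correction of their errors. Proposition \ref{frag} needs base homeomorphisms which move points negligibly, but which compress each tiny interval by a definite factor. Their commutators with a given smooth path have negligible $p$-variation for every $p>1$, by \eqref{interp}, but need not have small $1$-variation. Lemma \ref{swindle} then repeats such elements infinitely often. A proof of the smooth statement along these lines would need a substitute for Proposition \ref{frag}, which we do not have.
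\end{rmk}

\end{document}
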